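\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\bd}{\mathbf d}
\newcommand{\fp}{\mathsf p}
\newcommand{\ii}{\mathrm i}
\newcommand{\xh}{\hat x}
\newcommand{\yt}{\widetilde y}
\newcommand{\eh}{\widehat e}
\newcommand{\xih}{\widehat\xi}
\newcommand{\thh}{\widehat\theta}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\TR}{\mathrm{TR}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\st}{st}
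\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gal}{Gal}
\title[A short proof of all-genus mirror symmetry for type D]{A short proof of all-genus mirror symmetry for the type-$D$ resolution threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Fang and Lan proved that the equivariant Gromov--Witten theory of a type-$D$ surface resolution times a line is computed in all genera by topological recursion on a relativistic Toda curve. The main point is the equality of two $R$-matrices which a priori differ by one constant series for each idempotent. We give a shorter proof. The symplectic form of the surface makes one ancestor integral in each genus independent of the K\"ahler parameters. This forces the constants to be invariant under the Galois group of the critical points, which is transitive. Only one constant then has to be computed, and one beta integral suffices. Neither the local theory of the trivalent curve nor the toric remodeling theorem is needed.
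\end{abstract}
\maketitle

\section{Introduction}
Fix $l\geq4$. Write $Z$ for the minimal resolution of the $D_l$ singularity $\C^2/G$, where $G$ is binary dihedral of order $4(l-2)$, and let $T=\C^*$ act on $\C^2$ by scalars with weight $\nu$. Then
\[
 Y=Z\times\C_{-2\nu}
\]
is an equivariantly Calabi--Yau threefold, and it is not toric.

For toric Calabi--Yau threefolds, Bouchard--Klemm--Mari\~no--Pasquetti \cite{BKMP} predicted that the recursion of Eynard--Orantin \cite{EO} on the mirror curve computes Gromov--Witten invariants in all genera. This remodeling conjecture is proved in \cite{EOBKMP,FLZ}. By Givental--Teleman reconstruction \cite{GiventalHigher,Teleman} and the graph expansion of the recursion \cite{Eynard,DOSS}, a statement of this kind amounts to the equality of two $R$-matrices, or calibrations. Genus zero determines such a matrix up to one constant power series for each idempotent. The difficulty is to find these constants.

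The quantum product of $Z$ is due to Bryan--Gholampour \cite{BG}. Brini--Ma--Strachan \cite{BMS} showed that its mirror is a degeneration of the relativistic Toda curve of Borot--Brini \cite{BB}. Fang--Lan--Ma \cite{FLM} applied the equivariant recursion of \cite{GKL} to this curve and treated the orbifold $[\C^2/G]\times\C$. Fang--Lan \cite{FL} then proved the theorem below.

The two existing determinations of the constants for the resolution work one fixed component at a time. One component is the trivalent exceptional curve, whose cohomology is not semisimple. Fang--Lan therefore keep its K\"ahler parameter nonzero and degenerate the Toda curve, with its kernel, to a chain of $l$ rational curves. They identify the resulting rank-two block by means of an auxiliary torus, the toric mirror theorem and the toric remodeling theorem. Brini--Ma \cite{BM}, in their proof of the higher-genus quantum McKay correspondence, keep the same parameter nonzero and use the asymptotics of Lauricella functions. We show instead that the constants for different idempotents determine one another, so that a single isolated fixed point is enough.

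The result is the main theorem of \cite{FL}. Its parts appear below as Theorems~\ref{thm:R}, \ref{thm:descendants} and~\ref{thm:free}.
\begin{introtheorem}
Let $R^Y$ be the $R$-matrix of the equivariant Gromov--Witten theory of $Y$, and let $R^B$ be the stationary-phase matrix of the Toda curve with the kernel
\[
 B^-(\mu_1,\mu_2)=\left(\frac1{(\mu_1-\mu_2)^2}+\frac1{(\mu_1\mu_2-1)^2}\right)d\mu_1d\mu_2 .
\]
Under the mirror map \eqref{eq:mirror-map}, with idempotents normalized by \eqref{eq:morse},
\[
 R^Y(z)=R^B(z).
\]
If $n>0$ and $2g-2+n>0$, the substitution \eqref{eq:descendants} turns the recursion differential $\omega_{g,n}$ into the descendant generating function of $Y$. If $g\geq2$, then
\[
 F_g^{\GW}(Y)=F_g^{\TR}=\frac1{2-2g}\sum_\alpha\Res_{p_\alpha}\Phi_\alpha\,\omega_{g,1},
 \qquad d\Phi_\alpha=\yt_\alpha\,d\xh .
\]
The identities hold coefficientwise at large radius, on a finite cover where the normalized idempotents are defined, and the B-model expressions continue them through adjacent semisimple domains.
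\end{introtheorem}

Here is the argument. Suppose that $R^Y\neq R^B$. Their difference begins with $\diag(a_\alpha)z^{2g-1}$ for some $g\geq1$ and some complex numbers $a_\alpha$. We test both theories against one integral over $\M_{g,1}$, with an insertion $\phi$. The Gromov--Witten value is constant because $Z$ is holomorphic symplectic. The B-model value is a rational function of the mirror parameters. By formulas of Mumford and Faber, the two values differ by a nonzero multiple of
\[
 \sum_\alpha a_\alpha\,\eta(e_\alpha,e_\alpha)^{1-g}\,\phi_\alpha ,
\]
where $\phi=\sum\phi_\alpha e_\alpha$ is the expansion in idempotents. This sum is therefore rational. The Galois group permutes the idempotents transitively, so all the $a_\alpha$ are equal. A beta integral shows that one of them is zero, which is a contradiction.

This use of the vanishing theorem together with Galois transitivity is the new step. Several of the surrounding ideas are known. The relation between the constants and Hodge classes goes back to Givental \cite{GiventalHigher}. Pandharipande--Tseng \cite[Theorem~1]{PT} fix the constants for $\mathrm{Hilb}^n(\C^2)$ by degree-zero invariants, and Janda \cite{Janda} constrains them by regularity along the discriminant. Galois invariance is a familiar way to obtain rationality from a known $R$-matrix (compare \cite[Theorem~5]{PT}); we use it in the opposite direction. The dimension count in Lemma~\ref{lem:vanishing} is made for primary invariants in \cite[Section~3]{Hu}. Beta integrals and Stirling's formula normalize calibrations in \cite{BCR,BM,FL}, and testing a column against the unit is taken from \cite{FLM}. The elementary identities in Sections~\ref{sec:map} and~\ref{sec:phase} are versions of those used for periods in \cite[Sections~6.1 and~6.6]{FL}. Here they replace the appeals to the genus-zero mirror theorem and to Rauch's variational formula. Section~\ref{sec:correlators} is the standard graph comparison, as in \cite{FLZ,FLM,FL}.

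The proof quotes no result from \cite{FL,FLM,BM,BMS,FLZ}. Apart from the quantum product of \cite{BG}, its inputs are general theorems, stated where they are used. The second theorem of \cite{FL}, on integral cycles and Gamma classes, is a separate result and is not treated here.

\subsection*{AI usage}
This paper was written by an AI system.

\section{The resolution theory and its calibration}\label{sec:amodel}
Every quantity below is homogeneous in $\nu$, so we may regard $\nu$ as a nonzero complex number. Degrees of cohomology classes are complex degrees.

\subsection{Geometry and the quantum product}
Let $H$ be the equivariant cohomology of $Y$ at this value of $\nu$, and let $\eta$ be its localized pairing. Write the classes of the exceptional curves of $Z$ as the simple roots
\[
 [E_i]=\epsilon_i-\epsilon_{i+1}\quad(i<l),\qquad [E_l]=\epsilon_{l-1}+\epsilon_l .
\]
The $\epsilon_i$ are orthonormal for $(\ ,\ )$, the negative of the intersection form. Then $1,\epsilon_1,\dots,\epsilon_l$ is a basis of $H$, and
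\begin{equation}\label{eq:counit}
 \eta(1,1)=\frac1{-2\nu}\cdot\frac1{|G|\nu^2}=-\frac1{8(l-2)\nu^3},\qquad \eta(1,\epsilon_i)=0 .
\end{equation}
For a curve class $\bd=\sum d_i[E_i]$ put $q^\bd=\prod q_i^{d_i}$. Virtual localization \cite{GP} defines the cohomological field theory (CohFT)
\[
 \Omega^Y_{g,n}(\gamma_1,\dots,\gamma_n)=\sum_\bd q^\bd\st_*\Bigl(\prod_i\ev_i^*\gamma_i\cap[\M_{g,n}(Y,\bd)]^{\rm vir}\Bigr)\in H^*(\M_{g,n})[[q]] .
\]
For $\tau\in H$, the shifted theory $\Omega^{Y,\tau}$ is the sum over $k$ of $1/k!$ times the pushforward of the class with $k$ extra insertions of $\tau$. By the unit and divisor equations, it is obtained from $\Omega^Y$ by the substitution
\begin{equation}\label{eq:shift}
 q_i\longmapsto q_i\exp\textstyle\int_{E_i}\tau .
\end{equation}
We may thus work at $\tau=0$, where the derivative in the direction $\phi\in H$ acts on functions of $q$ as $\partial_\phi=\sum_i(\int_{E_i}\phi)\,q_i\partial_{q_i}$.

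In genus zero the extra line divides the pairing and all invariants by $-2\nu$, so $Y$ and $Z$ have the same quantum product. By \cite[Theorem~1]{BG}, it is the following sum over the positive roots:
\begin{equation}\label{eq:BG}
 \epsilon_i\star\epsilon_j=-|G|\nu^2\delta_{ij}+\nu\sum_{\bd}(\epsilon_i,\bd)(\epsilon_j,\bd)\frac{1+q^\bd}{1-q^\bd}\,\bd .
\end{equation}

Let $\fp$ be the fixed point on $E_1\setminus E_2$, and put $m=l-3$. The trivalent curve $E_{l-2}$ contains three fixed points, so it is fixed pointwise. The two weights at any fixed point of $Z$ add up to $2\nu$, and an invariant $\PP^1$ has opposite weights at its two ends. Walking along $E_{l-3},\dots,E_1$, we find that $T_\fp Y$ has weights
\begin{equation}\label{eq:weights}
 -2m\nu,\qquad 2(m+1)\nu,\qquad -2\nu .
\end{equation}
The second is normal to $E_1$ in $Z$, and no other exceptional curve contains $\fp$. Hence
\begin{equation}\label{eq:restriction}
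 \epsilon_i|_\fp=2(m+1)\nu\,\delta_{i1}.
\end{equation}
Let $1_\fp\in H$ be the class equal to $1$ at $\fp$ and to $0$ on the rest of the fixed locus.

\subsection{Hodge classes and a vanishing lemma}
On $\M_{g,1}$ let $\mathbb E$ be the Hodge bundle, $\psi$ the cotangent class, and $\varkappa_j$ the pushforward of $\psi_2^{j+1}$ from $\M_{g,2}$. Mumford's formula \cite{Mumford} says that $\ch_j(\mathbb E)=0$ for even $j>0$, and that for odd $j$
\begin{equation}\label{eq:mumford}
 \frac{(j+1)!}{B_{j+1}}\ch_j(\mathbb E)=\varkappa_j-\psi^j+\frac12\,\mathrm{gl}_*\frac{(\psi')^j+(\psi'')^j}{\psi'+\psi''}.
\end{equation}
Here $B_{j+1}$ is a Bernoulli number, $\mathrm{gl}$ runs over the maps gluing one node with ordered branches, and $\psi',\psi''$ are the cotangent classes of the branches. We also need Faber's evaluation \cite[equation~(2) and Lemma~2]{Faber} of the $\lambda_g\lambda_{g-1}$ integral, in the form
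\begin{equation}\label{eq:faber}
 \frac{(2g)!}{B_{2g}}\int_{\M_{g,1}}\psi^{g-1}\ch_{2g-1}(\mathbb E)=\frac{g!}{2^{g-1}(2g)!}\neq0\qquad(g\geq1).
\end{equation}
For $g=1$ this is $\int\lambda_1=1/24$.

A trivial line of weight $\chi$ contributes to the virtual class the invertible factor
\begin{equation}\label{eq:Lambda}
 \Lambda(\chi)=\frac{e_T(\mathbb E^\vee\otimes\C_\chi)}{\chi}
 =\chi^{g-1}\exp\Bigl(-\sum_{j\geq1}(j-1)!\,\chi^{-j}\ch_j(\mathbb E)\Bigr).
\end{equation}
For any CohFT $\Omega$ on $H$ and any $g\geq1$, define
\[
 I_g(\Omega;\phi)=\int_{\M_{g,1}}\psi^{g-1}\,\Lambda(-2\nu)^{-1}\,\Omega_{g,1}(\phi).
\]

\begin{lemma}\label{lem:vanishing}
For every $\phi\in H$, the series $I_g(\Omega^Y;\phi)$ is independent of $q$.
\end{lemma}
\begin{proof}
The Hodge bundle is pulled back under stabilization, so $\Omega^Y=\Lambda(-2\nu)\,\Omega^Z$. The coefficient of $q^\bd$ is therefore the equivariant integral
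\[
 \int_{[\M_{g,1}(Z,\bd)]^{\rm vir}}\ev^*\phi\cdot\st^*\psi^{g-1}.
\]
Let $\bd\neq0$. Stable maps of class $\bd$ land in the exceptional locus, so the moduli space is proper and the integral is a polynomial in $\nu$. The virtual dimension is $g$. For $\phi=1$ the polynomial has degree $-1$ and vanishes. For $\phi=\epsilon_i$ it has degree zero and equals the nonequivariant integral. This also vanishes, because stable maps of nonzero degree to a smooth quasi-projective variety with a nondegenerate holomorphic two-form have zero nonequivariant virtual class \cite{KL}; see also \cite[Section~2]{Maulik}.
\end{proof}

\subsection{The ambiguity of a calibration}
Let $\F$ be an algebraic closure of the fraction field of $\C[[q]]$. The derivations $\partial_\phi$ extend uniquely to $\F$. An element killed by all of them lies in $\C$: the coefficients of its minimal polynomial are killed too, and they lie in $\C((q_1))\cdots((q_l))$.

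The quantum algebra is semisimple over $\F$, as Proposition~\ref{prop:genus-zero} will show. Let $e_0,\dots,e_l$ be its primitive idempotents and write $\phi=\sum\phi_\alpha e_\alpha$. Choose $v_\alpha$ with $v_\alpha^2=\eta(e_\alpha,e_\alpha)$. Matrices and column vectors refer to the orthonormal frame $\eh_\alpha=e_\alpha/v_\alpha$, in which the unit is $v=(v_\alpha)$.

A matrix series $R(z)=I+R_1z+\cdots$ over $\F$ is \emph{symplectic} if $R(-z)^TR(z)=I$. It then defines a CohFT $\Omega^R$ as a sum over stable graphs. Each vertex has a label $\alpha$ and may carry extra markings, called dilaton leaves. The weights are
\begin{equation}\label{eq:graph}
\begin{array}{ll}
 \text{vertex of genus $h$ and total valence $k$:}&v_\alpha^{2-2h-k},\\[2pt]
 \text{leg with input $\phi$:}&R(-\psi)^T\phi,\\[2pt]
 \text{dilaton leaf:}&\psi\bigl(v-R(-\psi)^Tv\bigr),\\[2pt]
 \text{edge:}&\bigl(I-R(-\psi')^TR(-\psi'')\bigr)/(\psi'+\psi'').
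\end{array}
\end{equation}
Their product is pushed forward to $\M_{g,n}$ and divided by the number of automorphisms. The result depends only on $\eta$, $\star$ and the endomorphism $R$.

We call a symplectic $R$ a \emph{calibration} if it satisfies the quantum differential equation
\begin{equation}\label{eq:flat}
 (z\partial_\phi+\phi_\alpha)(R\,\eh_\alpha)=\phi\star R\,\eh_\alpha\qquad\text{for all $\phi\in H$ and all $\alpha$}.
\end{equation}
Teleman's theorem \cite{Teleman} says that a semisimple CohFT with unit equals $\Omega^R$ for a unique symplectic $R$; see also \cite[Theorem~2 and Lemma~2.2]{MOPPZ}. It applies over $\F$, which is abstractly isomorphic to $\C$. Moreover, the matrices of the shifted theories satisfy \eqref{eq:flat} as functions of $\tau$ \cite[Propositions~7.7 and~8.2]{Teleman}. In view of \eqref{eq:shift}, we have $\Omega^Y=\Omega^{R^Y}$ for a calibration $R^Y$.

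The integrals $I_g$ detect the first difference between two calibrations.

\begin{lemma}\label{lem:difference}
Let $R\neq R'$ be calibrations. There are an integer $g\geq1$ and complex numbers $a_\alpha$, not all zero, such that
\[
 R'-R=\diag(a_\alpha)\,z^{2g-1}+O(z^{2g}).
\]
For this $g$ there is a constant $C_g\in\C^*$ such that, for all $\phi\in H$,
\begin{equation}\label{eq:difference}
 I_g(\Omega^{R'};\phi)-I_g(\Omega^R;\phi)=C_g\sum_\alpha a_\alpha v_\alpha^{2-2g}\phi_\alpha .
\end{equation}
\end{lemma}
\begin{proof}
In matrix form \eqref{eq:flat} reads $z(\partial_\phi R+V_\phi R)=[\diag(\phi_\alpha),R]$. Here $(V_\phi)_{\beta\alpha}=\eta(\eh_\beta,\partial_\phi\eh_\alpha)$ is antisymmetric. The difference $R'-R=Az^j+O(z^{j+1})$, with $A\neq0$, satisfies the same linear equation. The coefficient of $z^j$ shows that $A$ is diagonal. The diagonal part of the coefficient of $z^{j+1}$ gives $\partial_\phi A=0$, so the entries $a_\alpha$ lie in $\C$. The symplectic condition gives $A+(-1)^jA=0$. Hence $j=2g-1$ for some $g\geq1$.

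A term of the graph sum containing $R_{k_1},\dots,R_{k_r}$ has degree $k_1+\dots+k_r$ on $\M_{g,1}$. Thus $\Omega^{R'}_{g,1}(\phi)-\Omega^R_{g,1}(\phi)$ vanishes in degrees below $j$. In degree $j$ it is the sum of the terms containing one factor $A$ and no other coefficient of positive index. This factor lies on a dilaton leaf, on the leg, or on an edge. Since $A$ is diagonal, all vertices have the same label. By \eqref{eq:graph}, the three cases give the three terms on the right of \eqref{eq:mumford}, each multiplied by $\sum_\alpha a_\alpha v_\alpha^{2-2g}\phi_\alpha$.

Finally, $j+(g-1)=\dim\M_{g,1}$, so terms of higher degree do not contribute to $I_g$. This proves \eqref{eq:difference}, with $C_g$ equal to $(-2\nu)^{1-g}$ times the number \eqref{eq:faber}.
\end{proof}

\subsection{The calibration at one fixed point}
Put $X=2\nu/z$, and let
\[
 \Gamma^*(X)=\exp\sum_{k\geq1}\frac{B_{2k}}{2k(2k-1)}X^{1-2k}
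\]
be the series in Stirling's formula $\Gamma(X)\sim\sqrt{2\pi/X}\,(X/e)^X\,\Gamma^*(X)$. For a calibration $R$, define the scalar series
\[
 f^R(z)=\frac{\eta(1,R(z)\eh_0)}{v_0}=\frac{(R(z)^Tv)_0}{v_0}=1+O(z).
\]

\begin{lemma}\label{lem:A-point}
Suppose that $e_0\in H[[q]]$ and $e_0|_{q=0}=1_\fp$. Then the coefficients of $f=f^{R^Y}$ lie in $\C[[q]]$, and
\begin{equation}\label{eq:point}
 f(z)\big|_{q=0}=\frac{\Gamma^*(mX)\,\Gamma^*(X)}{\Gamma^*((m+1)X)} .
\end{equation}
\end{lemma}
\begin{proof}
As in \cite{Teleman,MOPPZ}, we restrict to the locus $\mathcal M_{g,1}$ of smooth curves. Graphs with edges drop out, and $\Omega^Y_{g,1}(e_0)$ becomes a polynomial in $\psi$ and the $\varkappa_j$, $j\geq1$. By \eqref{eq:graph}, its part without $\psi$ is
\[
 v_0^{2-2g}\sum_{k\geq0}\frac1{k!}(\pi_k)_*\prod_{i=2}^{k+1}\psi_i\bigl(1-f(-\psi_i)\bigr)
 =v_0^{2-2g}\exp\sum_{j\geq1}r_j\varkappa_j,
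 \qquad \sum_j r_jz^j=-\log f(-z).
\]
Here $\pi_k$ forgets $k$ markings, and the equality is the standard pushforward formula for $\varkappa$-classes \cite{KMZ}.

Fix $j$. For large $g$, the monomials of degree $j$ in $\psi,\varkappa_1,\varkappa_2,\dots$ are linearly independent in $H^*(\mathcal M_{g,1})$ \cite{Miller,Looijenga}. So the coefficient $v_0^{2-2g}r_j$ of $\varkappa_j$ is the value of a $\C$-linear functional on $\Omega^Y_{g,1}(e_0)\in H^*(\M_{g,1})[[q]]$. Since $v_0^2=\eta(1,e_0)$ is a unit of $\C[[q]]$, we get $r_j\in\C[[q]]$, and $r_j(0)$ can be read from $\Omega^Y_{g,1}(1_\fp)|_{q=0}$.

This last class comes from the constant maps to $\fp$, and equals the product of $\Lambda(\chi)$ over the weights \eqref{eq:weights}. Formulas \eqref{eq:mumford} and \eqref{eq:Lambda} give $f(-z)|_{q=0}=\prod_\chi\Gamma^*(\chi/z)$. As $\Gamma^*(-X)=1/\Gamma^*(X)$, this is \eqref{eq:point}.
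\end{proof}

\section{The Toda curve and the comparison of calibrations}\label{sec:mirror}
We first check that the Toda curve gives a calibration defined over a field of rational functions. We then compute one of its entries at large radius and conclude that it is $R^Y$.

\subsection{The mirror map and the critical points}\label{sec:map}
Put $w=\mu+\mu^{-1}$, $c_i=\kappa_i+\kappa_i^{-1}$ and $b_i=\kappa_i-\kappa_i^{-1}$. The Toda curve is $\PP^1_\mu$ with the involution $\iota(\mu)=\mu^{-1}$ and the functions
\[
 \lambda=K\frac{P(w)}{w^2-4},\qquad P(w)=\prod_{i=1}^l(w-c_i),\qquad W=-\xh=2\nu\log\lambda,\qquad y=\log\mu .
\]
The mirror map is
\begin{equation}\label{eq:mirror-map}
 q_i=\frac{\kappa_{i+1}}{\kappa_i}\quad(i<l),\qquad q_l=\frac1{\kappa_{l-1}\kappa_l},\qquad t_0=2\nu\log K,
\end{equation}
where $t_0$ is the coordinate along the unit. Thus $\partial_1=\partial_{t_0}$ and $\partial_{\epsilon_i}=\kappa_i\partial_{\kappa_i}$. We use \eqref{eq:mirror-map} to embed $L=\C(\kappa_1,\dots,\kappa_l)$ and its algebraic closure $\overline L$ in $\F$.

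The critical points are given by
\begin{equation}\label{eq:N}
 \partial_yW=\frac{2\nu N(w)}{(\mu-\mu^{-1})P(w)},\qquad N=(w^2-4)P'-2wP=(l-2)w^{l+1}+\cdots .
\end{equation}

\begin{lemma}\label{lem:irreducible}
The polynomial $N$ is irreducible over $L$.
\end{lemma}
\begin{proof}
Put $L'=\C(\kappa_2,\dots,\kappa_l)$ and $P=(w-c_1)P_1$. Then
\[
 N=(w-c_1)N_1+(w^2-4)P_1,\qquad N_1=(w^2-4)P_1'-2wP_1 .
\]
The polynomial $N_1$ does not vanish at $\pm2,c_2,\dots,c_l$. So $N$ is linear in $c_1$ with coprime coefficients in $L'[w]$, and by Gauss's lemma it is irreducible over $L'(c_1)$.

If it factors over the quadratic extension $L$, then $N=(l-2)M\overline M$, where $M$ is monic and the bar denotes $\kappa_1\mapsto\kappa_1^{-1}$. The coefficients of $M$ lie in the integrally closed ring $L'[\kappa_1^{\pm1}]$. Setting $\kappa_1=1$, we find that
\[
 N|_{c_1=2}=(w-2)^2\bigl((w+2)P_1'-P_1\bigr)
\]
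is a square. But the last factor has degree $l-1$ and simple roots, since it specializes to $(l-2)(w+2)^{l-1}-1$ at $P_1=(w+2)^{l-1}+1$. This is a contradiction.
\end{proof}

Consequently $N$ has distinct roots $w_0,\dots,w_l\in\overline L\setminus L$, and $\Gal(\overline L/L)$ permutes them transitively. Choose a point $p_\alpha\in\PP^1_\mu$ over each $w_\alpha$ and a Morse coordinate $\rho_\alpha$ there, and put
\begin{equation}\label{eq:morse}
 W=W(p_\alpha)-\frac{\rho_\alpha^2}2,\qquad v_\alpha=\frac1{2\nu}\frac{dy}{d\rho_\alpha}(p_\alpha).
\end{equation}
The coordinate $s_\alpha$ of \cite{FL} is $\rho_\alpha/\sqrt2$. By \eqref{eq:N},
\begin{equation}\label{eq:norm}
 v_\alpha^2=-\frac1{4\nu^2\,\partial_y^2W(p_\alpha)}=-\frac{P(w_\alpha)}{8\nu^3N'(w_\alpha)} .
\end{equation}
Write $W_\phi=\partial_\phi W$ for the derivative at fixed $\mu$, extended linearly to $H\otimes\F$. Thus $W_1=1$ and $W_{\epsilon_i}=-2\nu b_i/(w-c_i)$. The next proposition contains the type-$D$ mirror theorem of \cite{BMS}.

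\begin{proposition}\label{prop:genus-zero}
For $\phi,\phi'\in H$ there is a rational function $h(\mu)$ such that
\begin{equation}\label{eq:product}
 W_\phi W_{\phi'}=W_{\phi\star\phi'}+h\,\partial_yW,\qquad \partial_\phi W_{\phi'}=\partial_yh .
\end{equation}
The quantum algebra is semisimple, with $\phi_\alpha=W_\phi(p_\alpha)$ and with $\eta(e_\alpha,e_\alpha)$ given by \eqref{eq:norm}.
\end{proposition}
\begin{proof}
For $\bd=\epsilon_i\pm\epsilon_j$ one has $(1+q^\bd)/(1-q^\bd)=(b_i\mp b_j)/(c_i-c_j)$. Hence \eqref{eq:BG} becomes
\[
 \epsilon_i\star\epsilon_j=2\nu\frac{b_i\epsilon_j-b_j\epsilon_i}{c_i-c_j}\quad(i\neq j),\qquad
 \epsilon_i\star\epsilon_i=-4(l-2)\nu^2+2\nu\sum_{j\neq i}\frac{b_i\epsilon_i-b_j\epsilon_j}{c_i-c_j}.
\]
If one input is $1$, take $h=0$. For inputs $\epsilon_i\neq\epsilon_j$, partial fractions give \eqref{eq:product}, again with $h=0$. For $\phi=\phi'=\epsilon_i$ take $h=2\nu\,\partial_y\log(w-c_i)$. Since $b_j^2=c_j^2-4$,
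\[
 W_{\epsilon_i}^2-h\,\partial_yW=4\nu^2\Bigl(1-\sum_{j\neq i}\frac{w^2-4}{(w-c_i)(w-c_j)}\Bigr)=W_{\epsilon_i\star\epsilon_i}.
\]
The second identity in \eqref{eq:product} is then the wave equation for $\log(w-c_i)$ in the variables $y$ and $\log\kappa_i$. It holds because $w-c_i=\mu(1-\kappa_i/\mu)(1-1/(\kappa_i\mu))$.

By \eqref{eq:product}, the map $\phi\mapsto(W_\phi(p_\alpha))_\alpha$ is an algebra homomorphism $H\otimes\F\to\F^{l+1}$. It is bijective, since $PW_\phi$ runs over all polynomials in $w$ of degree at most $l$. Finally, \eqref{eq:norm}, the residue theorem and \eqref{eq:counit} give
\[
 \sum_\alpha v_\alpha^2\phi_\alpha=-\frac1{8\nu^3}\sum_\alpha\Res_{w_\alpha}\frac{PW_\phi}N\,dw=-\frac{W_\phi|_{w=\infty}}{8(l-2)\nu^3}=\eta(1,\phi).
\]
Taking $\phi=e_\alpha$ finishes the proof.
\end{proof}

\subsection{The recursion and its stationary-phase matrix}\label{sec:phase}
Near $p_\alpha$ put $\yt_\alpha=\frac{\ii}{2\nu}(y-y(p_\alpha))$, and let $\mu\mapsto\bar\mu$ be the involution $\rho_\alpha\mapsto-\rho_\alpha$. The sign-sector recursion of \cite{FLM,FL} starts from $\omega_{0,2}=B^-$ and takes one residue for each $\alpha$:
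\[
 \omega_{g,n}(\mu_1,\boldsymbol\mu)=\sum_\alpha\Res_{\mu=p_\alpha}
 \frac{\frac12\int_{\bar\mu}^{\mu}B^-(\mu_1,\cdot)}{(\yt_\alpha(\mu)-\yt_\alpha(\bar\mu))\,d\xh(\mu)}
 \Bigl[\omega_{g-1,n+1}(\mu,\bar\mu,\boldsymbol\mu)+\sum\omega_{g_1,|J|+1}(\mu,\mu_J)\,\omega_{g_2,|J'|+1}(\bar\mu,\mu_{J'})\Bigr].
\]
The inner sum is over $g_1+g_2=g$ and $J\sqcup J'=\{2,\dots,n\}$, omitting the terms with $\omega_{0,1}$.

Define the formal Gaussian integral of a meromorphic form at $p_\alpha$ by
\[
 \Bigl\langle\sum_kh_k\rho_\alpha^k\,d\rho_\alpha\Bigr\rangle_\alpha=\sum_{j\in\mathbb Z}(2j-1)!!\,h_{2j}z^j,
\]
where $(2j+1)!!=(2j+1)(2j-1)!!$ for all integers $j$. It is the stationary-phase expansion of the integral against $(2\pi z)^{-1/2}e^{(W-W(p_\alpha))/z}$. Integration by parts and differentiation under the integral sign take the forms
\begin{equation}\label{eq:rules}
 \langle z\,dh+h\,dW\rangle_\alpha=0,\qquad
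 (z\partial_\phi+\phi_\alpha)\langle h\,dy\rangle_\alpha=\langle(z\partial_\phi h+W_\phi h)\,dy\rangle_\alpha .
\end{equation}
The first is checked on powers of $\rho_\alpha$. The second follows from it, because at fixed $\rho_\alpha$ one has $\partial_\phi y=(\phi_\alpha-W_\phi)/\partial_yW$.

Expand the kernel near $(p_\beta,p_\alpha)$, with Morse coordinates $\rho',\rho$, as
\[
 B^-=\Bigl(\frac{\delta_{\beta\alpha}}{(\rho'-\rho)^2}+\sum_{j,k\geq0}B^{\beta\alpha}_{j,k}(\rho')^j\rho^k\Bigr)d\rho'd\rho ,
\]
and put
\[
 \mathcal E_{\beta\alpha}(z',z)=\sum_{j,k\geq0}(2j-1)!!\,(2k-1)!!\,B^{\beta\alpha}_{2j,2k}(z')^jz^k,\qquad
 \xi_\beta^k=(2k-1)!!\Res_{\mu'=p_\beta}\frac{B^-(\mu',\cdot)}{\rho_\beta(\mu')^{2k+1}} .
\]
With $\xi_\beta(z')=\sum_{k\geq0}\xi^k_\beta(z')^k$, these definitions give the following identity of series in $z'$:
\begin{equation}\label{eq:laplace}
 \langle\xi_\beta(z')\rangle_\alpha=\mathcal E_{\beta\alpha}(z',z)-\frac{\delta_{\beta\alpha}}{z+z'} .
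\end{equation}
The stationary-phase matrix of \cite{FL} is
\[
 R^B_{\beta\alpha}(z)=-z\langle\xi^0_\beta\rangle_\alpha=\delta_{\beta\alpha}-z\,\mathcal E_{\beta\alpha}(0,z).
\]
Finally, put $\mathcal D\xi=-d(\xi/d\xh)$ and $\xih_\beta(z)=\sum_{k\geq0}z^k\mathcal D^k\xi_\beta^0$. The factorization of $\mathcal E$ below is the sign-sector form of a formula of Eynard \cite{Eynard}.

\begin{proposition}\label{prop:B}
The matrix $R=R^B$ satisfies
\begin{gather}
 \xi(z)=R(z)^T\xih(z),\qquad \mathcal E(z',z)=\frac{I-R(z')^TR(z)}{z'+z},\label{eq:factor}\\
 \eta(\phi,R\,\eh_\alpha)=\frac1{2\nu}\langle W_\phi\,dy\rangle_\alpha .\label{eq:period}
\end{gather}
It is a calibration, and the classes of $\Omega^{R^B}$ with inputs in $H$ have coefficients in $L$.
\end{proposition}
\begin{proof}
Consider the $\iota$-odd meromorphic one-forms on $\PP^1_\mu$ with poles only at the points $p_\alpha$ and $\iota p_\alpha$. Such a form is determined by its principal parts at the $p_\alpha$. The $\xi_\alpha^k$ are of this kind. The operator $\mathcal D$ preserves the class, since $d\xh$ is even and has no other zeros. Near $p_\beta$,
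\[
 \xi_\alpha^k=\bigl(\delta_{\alpha\beta}(2k+1)!!\,\rho_\beta^{-2k-2}-(R_{k+1})_{\beta\alpha}+O(\rho_\beta)\bigr)d\rho_\beta,\qquad d\xh=\rho_\beta\,d\rho_\beta .
\]
Comparing principal parts gives $\xi_\alpha^{k+1}=\mathcal D\xi_\alpha^k+\sum_\beta(R_{k+1})_{\beta\alpha}\xi_\beta^0$. This proves the first formula in \eqref{eq:factor}. By \eqref{eq:rules} we have $\langle\mathcal D\xi\rangle_\alpha=-z^{-1}\langle\xi\rangle_\alpha$, so $\langle\xih_\beta(z')\rangle_\alpha=-R_{\beta\alpha}(z)/(z+z')$. With \eqref{eq:laplace} this gives the second formula. Clearing its denominator and setting $z'=-z$ shows that $R$ is symplectic.

By \eqref{eq:N}, the odd function $h=W_\phi\,dy/(2\nu\,d\xh)$ equals $-(\mu-\mu^{-1})PW_\phi/(4\nu^2N)$. It has poles only at the critical points, and its polar part at $p_\beta$ is $\phi_\beta v_\beta/\rho_\beta$. Hence $-dh=\sum_\beta\phi_\beta v_\beta\,\xi_\beta^0$. Applying $-z\langle\ \rangle_\alpha$ and integrating by parts gives \eqref{eq:period}.

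Now take $\phi,\phi'\in H$, and let $h$ be as in \eqref{eq:product}. By \eqref{eq:rules},
\[
 (z\partial_\phi+\phi_\alpha)\langle W_{\phi'}\,dy\rangle_\alpha
 =\langle W_{\phi\star\phi'}\,dy+z\,dh+h\,dW\rangle_\alpha=\langle W_{\phi\star\phi'}\,dy\rangle_\alpha .
\]
In view of \eqref{eq:period}, this is \eqref{eq:flat} paired with $\phi'$.

Replacing $p_\alpha$ by $\iota p_\alpha$, or $\rho_\alpha$ by $-\rho_\alpha$, changes $\eh_\alpha$ and the right side of \eqref{eq:period} by the same sign. So $R$, as a series of endomorphisms of $H\otimes\overline L$, is independent of these choices and of the numbering. An element of $\Gal(\overline L/L)$ only changes the choices and the numbering. Thus $R$ is defined over $L$. So are $\eta$ and $\star$, and therefore so is $\Omega^R$.
\end{proof}

\subsection{One critical point at large radius}
The fixed point $\fp$ corresponds to a critical point at the scale of the largest zero of $\lambda$.

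\begin{lemma}\label{lem:B-point}
For a suitable numbering, $e_0\in H[[q]]$ and $e_0|_{q=0}=1_\fp$. The series $f=f^{R^B}$ has coefficients in $\C[[q]]$ and satisfies \eqref{eq:point}.
\end{lemma}
\begin{proof}
Put $\mu=\kappa_1s$. Then
\[
 \lambda=K\kappa_1^{l-2}\,s^m(s-1)\cdot\frac{1-\kappa_1^{-2}s^{-1}}{(1-\kappa_1^{-2}s^{-2})^2}\prod_{i>1}\Bigl(1-\frac{\kappa_i}{\kappa_1s}\Bigr)\Bigl(1-\frac1{\kappa_1\kappa_is}\Bigr).
\]
The quantities $\kappa_1^{-2}$ and $\kappa_i^{\pm1}/\kappa_1$ for $i>1$ are monomials of positive degree in $q$. At $q=0$, therefore, $d\log\lambda=d\log(s^m(1-s))$, which has a simple zero at $s=m/(m+1)$. Hensel's lemma lifts it to a critical point $p_0$ with $s(p_0)\in\C[[q]]$. The derivatives $\partial_y^kW(p_0)$, $k\geq2$, and the values $W_{\epsilon_i}(p_0)$ lie in $\C[[q]]$. At $q=0$,
\[
 W_{\epsilon_i}(p_0)=\frac{2\nu\,\delta_{i1}}{1-s}=2(m+1)\nu\,\delta_{i1},\qquad
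 v_0^{-2}=\frac{8\nu^3s}{(1-s)^2}=8m(m+1)\nu^3 .
\]
By \eqref{eq:restriction} and \eqref{eq:weights}, these are $\epsilon_i|_\fp$ and $e_T(T_\fp Y)$. So for every $\phi\in H$, the pairing $\eta(\phi,e_0)=v_0^2W_\phi(p_0)$ is a power series with constant term $\eta(\phi,1_\fp)$. This proves the first assertion.

By \eqref{eq:period}, $f$ is the stationary-phase series of $\int e^{W/z}dy$ at $p_0$, normalized to begin with $1$. Its coefficients are universal polynomials in the $\partial_y^kW(p_0)$ and $1/\partial_y^2W(p_0)$, so they lie in $\C[[q]]$. At $q=0$ it is the normalized Laplace expansion, as $X\to+\infty$, of
\[
 \int_0^1\bigl(s^m(1-s)\bigr)^X\,\frac{ds}s=\frac{\Gamma(mX)\,\Gamma(X)}{(m+1)\,\Gamma((m+1)X)} .
\]
Stirling's formula gives \eqref{eq:point}.
\end{proof}

\subsection{Equality of the calibrations}

\begin{theorem}\label{thm:R}
Under the mirror map, $R^Y=R^B$.
\end{theorem}
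\begin{proof}
Suppose not. By Lemma~\ref{lem:difference},
\[
 R^Y-R^B=\diag(a_\alpha)\,z^{2g-1}+O(z^{2g})
\]
with $a_\alpha\in\C$ not all zero. For $\phi\in H$, Lemma~\ref{lem:vanishing} gives $I_g(\Omega^Y;\phi)\in\C$, and Proposition~\ref{prop:B} gives $I_g(\Omega^{R^B};\phi)\in L$. By \eqref{eq:difference},
\[
 \sum_\alpha a_\alpha v_\alpha^{2-2g}\phi_\alpha\in L .
\]
Let $\sigma\in\Gal(\overline L/L)$, and write $\sigma(w_\alpha)=w_{\sigma\alpha}$. By \eqref{eq:norm} and Proposition~\ref{prop:genus-zero}, $\sigma$ sends $v_\alpha^2$ to $v_{\sigma\alpha}^2$ and $\phi_\alpha$ to $\phi_{\sigma\alpha}$. It fixes each $a_\alpha$ and fixes the sum. Therefore
\[
 \sum_\alpha(a_{\sigma^{-1}\alpha}-a_\alpha)\,v_\alpha^{2-2g}\phi_\alpha=0\qquad\text{for all }\phi\in H .
\]
The functionals $\phi\mapsto\phi_\alpha$ are linearly independent over $\F$, so $a_{\sigma^{-1}\alpha}=a_\alpha$. By Lemma~\ref{lem:irreducible}, all the $a_\alpha$ are equal.

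On the other hand, $f^{R^Y}-f^{R^B}=a_0z^{2g-1}+O(z^{2g})$. This difference vanishes at $q=0$ by Lemmas~\ref{lem:A-point} and~\ref{lem:B-point}. Hence $a_0=0$, and every $a_\alpha$ is zero, a contradiction.
\end{proof}

\section{Descendants and free energies}\label{sec:correlators}
From now on $R$ denotes the common calibration. We allow a shift $\tau$, and evaluate the mirror data and the idempotents at the parameters \eqref{eq:shift}. Then $\Omega^{Y,\tau}=\Omega^R$.

\subsection{Ancestors and the leaf substitution}
The leaves of \cite{FL} are $\theta_\alpha(z)=\ii\,\xi_\alpha(z)$ and the forms $\thh_\alpha(z)=\sum_k\thh_\alpha^kz^k$ defined by $\theta(z)=R(z)^T\thh(z)$. By \eqref{eq:factor}, $\thh=\ii\,\xih$. The $\thh_\alpha^k$ are linearly independent, as their leading poles show. For a polynomial $U(z)=\sum U_k^\alpha z^k\eh_\alpha$, define the linear substitution
\[
 \mathcal L_U(\thh_\alpha^k)=(-1)^{k+1}U_k^\alpha .
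\]
Equivalently, $\mathcal L_U$ sends the vector of forms $\Theta(z)=-\sum_\alpha\thh_\alpha(-z)\,\eh_\alpha$ to $U(z)$. We write $\Theta_i$ for $\Theta$ in the variable $\mu_i$.

\begin{proposition}\label{prop:ancestors}
For $n>0$ and $2g-2+n>0$,
\[
 \omega_{g,n}=\int_{\M_{g,n}}\Omega^{Y,\tau}_{g,n}\bigl(\Theta_1(\psi_1),\dots,\Theta_n(\psi_n)\bigr).
\]
\end{proposition}
\begin{proof}
Write $\yt_\alpha=\sum_jy_{\alpha,j}\rho_\alpha^j$. We apply the graph expansion of the local recursion \cite[Theorem~3.7]{DOSS} to the pair $(2\xh,\yt/2)$, which has the same recursion kernel as $(\xh,\yt)$. It expresses $\omega_{g,n}$ as the integral of a sum over the graphs of \eqref{eq:graph}, with weights
\[
 (-y_{\alpha,1})^{2-2h-k},\qquad \xi_\alpha(\psi),\qquad \sum_{j\geq2}(2j-1)!!\,y_{\alpha,2j-1}\psi^j,\qquad \mathcal E(\psi',\psi'')
\]
for a vertex, a leg, a dilaton leaf and an edge. The case $\phi=1$ of \eqref{eq:period} says that
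\begin{equation}\label{eq:unit}
 \sum_{j\geq1}(2j-1)!!\,y_{\alpha,2j-1}z^{j-1}=\langle d\yt_\alpha\rangle_\alpha=\ii\,(R(z)^Tv)_\alpha .
\end{equation}
By \eqref{eq:unit} and \eqref{eq:factor}, the four weights are
\[
 (-\ii v_\alpha)^{2-2h-k},\qquad -\ii R(\psi)^T\thh(\psi),\qquad -\ii\psi\bigl(v-R(\psi)^Tv\bigr),\qquad \frac{I-R(\psi')^TR(\psi'')}{\psi'+\psi''} .
\]
On each graph the powers of $-\ii$ multiply to $(-\ii)^{2-2g}=(-1)^{g-1}$. What remains is \eqref{eq:graph} for the matrix $R(-z)$, with inputs $\thh(\psi_i)$. Replacing $R(-z)$ by $R(z)$ and $\thh(\psi_i)$ by $\thh(-\psi_i)$ multiplies the part of degree $d$ by $(-1)^d$, and so multiplies the integral by $(-1)^{3g-3+n}$. The total sign is $(-1)^n$, which is the sign included in the $n$ inputs $\Theta_i$.
\end{proof}

\subsection{From ancestors to descendants}
Let $\langle\!\langle\cdots\rangle\!\rangle_{g,n}=\sum_{\bd,k}\frac{q^\bd}{k!}\langle\cdots,\tau,\dots,\tau\rangle^Y_{g,n+k,\bd}$ be the descendant generating function. Its cotangent classes are taken on the space of stable maps, and unstable terms are omitted. Define $S_\tau(z)$ by
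\[
 \eta(\phi',S_\tau(z)\phi)=\eta(\phi',\phi)+\Bigl\langle\!\!\Bigl\langle\phi',\frac\phi{z-\psi}\Bigr\rangle\!\!\Bigr\rangle_{0,2}.
\]
For $u_i\in H[z]$, let $U_i(z)=[S_\tau(z)u_i(z)]_+$ be the polynomial part.

\begin{theorem}\label{thm:descendants}
For $n>0$ and $2g-2+n>0$,
\begin{equation}\label{eq:descendants}
 (\mathcal L_{U_1}\otimes\dots\otimes\mathcal L_{U_n})\,\omega_{g,n}=\langle\!\langle u_1(\psi_1),\dots,u_n(\psi_n)\rangle\!\rangle_{g,n}.
\end{equation}
The series converges near $q=0$, and the left side continues it through adjacent semisimple domains.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:ancestors}, the left side is $\int\Omega^{Y,\tau}_{g,n}(U_1(\psi_1),\dots,U_n(\psi_n))$. The ancestor--descendant correspondence \cite{KM}, \cite[Theorem~5.1]{GiventalQuant} states that this integral equals the right side.

The B-model data are algebraic in $\kappa$. They are holomorphic on a finite cover of the locus where $N$ has simple roots away from $\pm2$ and the $c_i$. In particular, the coefficients of $\Omega^Y=\Omega^{R^B}$ are algebraic power series and converge. It remains to treat the finitely many coefficients of $S_\tau$ that occur, which we do as in \cite{FL}. Write $S_0=I+\sum_{r\geq1}S^{(r)}z^{-r}$ and $S^{(0)}=I$. By the divisor equation, $S_\tau$ is obtained from $S_0$ by the substitution \eqref{eq:shift} and right multiplication by $e^{\tau/z}$. The equation $z\partial_\phi S_\tau=\phi\star S_\tau$ therefore becomes
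\[
 \partial_\phi S^{(r+1)}=(\phi\,\star)\,S^{(r)}-S^{(r)}(\phi\,\cup).
\]
By \eqref{eq:BG} and induction, each $S^{(r)}$ converges near $q=0$ and continues along every path in $(\C^*)^l$ on which $q^\bd\neq1$ for all roots $\bd$.
\end{proof}

\subsection{Free energies}
For $g\geq2$ put $F_g^{\GW}(Y;\tau)=\langle\!\langle\ \rangle\!\rangle_{g,0}=\int_{\M_g}\Omega^{Y,\tau}_{g,0}$. Let $\Phi_\alpha$ be a primitive of $\yt_\alpha\,d\xh$ near $p_\alpha$.

\begin{theorem}\label{thm:free}
For $g\geq2$,
\[
 F_g^{\GW}(Y;\tau)=\frac1{2-2g}\sum_\alpha\Res_{p_\alpha}\Phi_\alpha\,\omega_{g,1}=F_g^{\TR}.
\]
\end{theorem}
\begin{proof}
Up to a constant, $\Phi_\alpha=\sum_jy_{\alpha,j}\rho_\alpha^{j+2}/(j+2)$. The principal part of $\theta_\beta^k$ at $p_\alpha$ is $\ii\,\delta_{\alpha\beta}(2k+1)!!\,\rho_\alpha^{-2k-2}d\rho_\alpha$. Hence \eqref{eq:unit} gives
\[
 \sum_\alpha\Res_{p_\alpha}\Phi_\alpha\,\theta_\beta(z)=\ii\sum_{k\geq1}(2k-1)!!\,y_{\beta,2k-1}z^k=-z\,(R(z)^Tv)_\beta .
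\]
So the functional $\sum_\alpha\Res_{p_\alpha}\Phi_\alpha(\cdot)$ sends $\thh(z)$ to $-zv$, and sends $\Theta(z)$ to $-z\cdot1$. By Proposition~\ref{prop:ancestors} and the unit axiom,
\[
 \sum_\alpha\Res_{p_\alpha}\Phi_\alpha\,\omega_{g,1}=-\int_{\M_{g,1}}\psi\,\Omega^{Y,\tau}_{g,1}(1)=(2-2g)\int_{\M_g}\Omega^{Y,\tau}_{g,0}.
\]
The left side is algebraic in $\kappa$, so it also gives the continuation of $F_g^{\GW}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB}
G.~Borot and A.~Brini, \emph{Chern--Simons theory on spherical Seifert manifolds, topological strings and integrable systems}, Adv.\ Theor.\ Math.\ Phys.\ \textbf{22} (2018), 305--394.
\bibitem{BKMP}
V.~Bouchard, A.~Klemm, M.~Mari\~no, and S.~Pasquetti, \emph{Remodeling the B-model}, Comm.\ Math.\ Phys.\ \textbf{287} (2009), 117--178.
\bibitem{BCR}
A.~Brini, R.~Cavalieri, and D.~Ross, \emph{Crepant resolutions and open strings}, J.\ Reine Angew.\ Math.\ \textbf{755} (2019), 191--245.
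\bibitem{BM}
A.~Brini and J.~Ma, \emph{Integral and higher-genus quantum McKay correspondence in type D}, arXiv:2610.22359 (2026).
\bibitem{BMS}
A.~Brini, J.~Ma, and I.~A.~B.~Strachan, \emph{Dubrovin duality and mirror symmetry for ADE resolutions}, Proc.\ Roy.\ Soc.\ A \textbf{481} (2025), article 20250047.
\bibitem{BG}
J.~Bryan and A.~Gholampour, \emph{Root systems and the quantum cohomology of ADE resolutions}, Algebra Number Theory \textbf{2} (2008), 369--390.
\bibitem{DOSS}
P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, and L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm.\ Math.\ Phys.\ \textbf{328} (2014), 669--700.
\bibitem{Eynard}
B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun.\ Number Theory Phys.\ \textbf{8} (2014), 541--588.
\bibitem{EO}
B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun.\ Number Theory Phys.\ \textbf{1} (2007), 347--452.
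\bibitem{EOBKMP}
B.~Eynard and N.~Orantin, \emph{Computation of open Gromov--Witten invariants for toric Calabi--Yau 3-folds by topological recursion, a proof of the BKMP conjecture}, Comm.\ Math.\ Phys.\ \textbf{337} (2015), 483--567.
\bibitem{Faber}
C.~Faber, \emph{A non-vanishing result for the tautological ring of $\mathcal M_g$}, arXiv:math/9711219 (1997). See also \emph{A conjectural description of the tautological ring of the moduli space of curves}, in \emph{Moduli of Curves and Abelian Varieties}, Vieweg, Braunschweig, 1999, 109--129.
\bibitem{FL}
B.~Fang and Z.~Lan, \emph{All-genus mirror symmetry for the type-$D$ minimal resolution Calabi--Yau threefold}, arXiv:2611.11300 (2026).
\bibitem{FLM}
B.~Fang, Z.~Lan, and J.~Ma, \emph{Involution-equivariant topological recursion and mirror symmetry for the affine binary dihedral Calabi--Yau threefold}, arXiv:2607.07355 (2026).
\bibitem{FLZ}
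B.~Fang, C.-C.~M.~Liu, and Z.~Zong, \emph{On the remodeling conjecture for toric Calabi--Yau 3-orbifolds}, J.\ Amer.\ Math.\ Soc.\ \textbf{33} (2020), 135--222.
\bibitem{GKL}
A.~Giacchetto, R.~Kramer, and D.~Lewa\'nski, \emph{A new spin on Hurwitz theory and ELSV via theta characteristics}, Selecta Math.\ (N.S.) \textbf{31} (2025), article 90.
\bibitem{GiventalHigher}
A.~B.~Givental, \emph{Semisimple Frobenius structures at higher genus}, Internat.\ Math.\ Res.\ Notices (2001), no.~23, 1265--1286.
\bibitem{GiventalQuant}
A.~B.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc.\ Math.\ J.\ \textbf{1} (2001), 551--568.
\bibitem{GP}
T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent.\ Math.\ \textbf{135} (1999), 487--518.
\bibitem{Hu}
X.~Hu, \emph{On the crepant resolution conjecture for Gromov--Witten gravitational ancestors in all genera for surface singularities}, arXiv:1308.0997 (2013).
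\bibitem{Janda}
F.~Janda, \emph{Frobenius manifolds near the discriminant and relations in the tautological ring}, arXiv:1505.03419 (2015).
\bibitem{KMZ}
R.~Kaufmann, Y.~Manin, and D.~Zagier, \emph{Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm.\ Math.\ Phys.\ \textbf{181} (1996), 763--787.
\bibitem{KL}
Y.-H.~Kiem and J.~Li, \emph{Localizing virtual cycles by cosections}, J.\ Amer.\ Math.\ Soc.\ \textbf{26} (2013), 1025--1050.
\bibitem{KM}
M.~Kontsevich and Y.~Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm.\ Math.\ Phys.\ \textbf{196} (1998), 385--398.
\bibitem{Looijenga}
E.~Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J.\ Algebraic Geom.\ \textbf{5} (1996), 135--150.
\bibitem{MOPPZ}
A.~Marian, D.~Oprea, R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{The Chern character of the Verlinde bundle over $\overline{\mathcal M}_{g,n}$}, J.\ Reine Angew.\ Math.\ \textbf{732} (2017), 147--163.
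\bibitem{Maulik}
D.~Maulik, \emph{Gromov--Witten theory of $\mathcal A_n$-resolutions}, Geom.\ Topol.\ \textbf{13} (2009), 1729--1773.
\bibitem{Miller}
E.~Y.~Miller, \emph{The homology of the mapping class group}, J.\ Differential Geom.\ \textbf{24} (1986), 1--14.
\bibitem{Mumford}
D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in \emph{Arithmetic and Geometry II}, Progr.\ Math.\ \textbf{36}, Birkh\"auser, Boston, 1983, 271--328.
\bibitem{PT}
R.~Pandharipande and H.-H.~Tseng, \emph{Higher genus Gromov--Witten theory of $\mathsf{Hilb}^n(\mathbb C^2)$ and CohFTs associated to local curves}, Forum Math.\ Pi \textbf{7} (2019), e4.
\bibitem{Teleman}
C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent.\ Math.\ \textbf{188} (2012), 525--588.
\end{thebibliography}
\end{document}
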